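# Dialectica Semantics of Senses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a semantics that identifies two higher-order terms exactly when they return the same value in the same number of steps in every context. It is a multiset form of Gödel's Dialectica interpretation, and it is fully abstract in this sense both for divergence-free finitary PCF and for System T. It carries a hiding operation that mirrors reduction, and it is the coarsest compositional semantics that does. For the finitary language the model is syntax-independent and equality in it is decidable at all types. By contrast, observational equivalence of the same terms in partial contexts is undecidable.

## 1. Introduction

Girard distinguishes the *denotation* of a program from its *sense*, the way in which it computes, and asks for a mathematics of senses (Girard et al., 1989). Yamada and Abramsky (2016) made this request precise through the *dynamic correspondence property* (DCP): a hiding operation on the model should reproduce single reduction steps. They built a game semantics of finitary PCF to this end. They set full abstraction aside, and asked how accurately such a semantics can measure complexity.

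The DCP does not say when two programs have the same sense, since syntax itself satisfies it. It does limit what may be identified. A compositional semantics with the DCP determines the value and the running time of a term in every context. It is therefore at least as fine as the *cost equivalence* of Sands (1998).

So the canonical semantics of senses is one whose equality is exactly cost equivalence. Finding it is the intensional counterpart of the full abstraction problem. The extensional problem has no effective solution, even over the booleans (Loader, 2001). We show that the intensional one has.

**Main Theorem.** *For divergence-free finitary PCF and for System T, under call-by-name evaluation:*

1. *two terms are cost equivalent iff they are equal in the Dialectica model over $\mathbb N$;*
2. *this model satisfies the DCP, and it is the coarsest compositional semantics that does.*

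*For the finitary language, moreover, cost equivalence is decidable at all types.*

The DCP is meant in the form given in Definition 2.4.

### 1.1. Senses and Pure Contexts

The difficulty is that a pure context sees much less than a strategy records. It cannot see the order of two tests, and it cannot answer the same question in two ways. It cannot even tell, in general, where a delay occurs.

For example, write $M;N$ for "evaluate $M$, then $N$" and $\delta M$ for $M$ delayed by one step. Given variables $f,g:o\to o$, put $F(M)=fM;0$ and $G(M)=gM;0$. Then

$$F(G(\delta0));G(F(0))\qquad\text{and}\qquad F(G(0));G(F(\delta0))\tag{1}$$

are cost equivalent. If $f$ and $g$ evaluate their argument $a$ and $b$ times, the delay is paid $ab$ times on the left and $ba$ times on the right.

### 1.2. Senses as Dialectica Witnesses

A function of type $o\to o$, applied to an argument with value $n$ and cost $t$, has cost $c_n+a_nt$. The numbers $c_n$ are its own costs, and the numbers $a_n$ count the calls to its argument.

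At higher types, the multiset of calls depends on how the arguments in turn use *their* arguments. This is the dependence of counterexamples on witnesses in the Dialectica interpretation.

The proof of completeness rests on reducing all costs modulo a prime $p$. A pure program can then subtract costs. It can inspect an argument for free, by evaluating it $p$ times, and it can measure how that argument uses its own arguments. These abilities let us program a generic context.

### 1.3. Our Contribution and Related Work

The category we use is a variant of a known one. It comes from Gödel (1958) and Diller and Nahm (1974), through de Paiva (1989) and Hyland (2002). Pédrot (2014) showed that the multiset version records the accesses of the Krivine machine to its variables. To our knowledge, full abstraction, the normal forms and decidability are new.

Slot games are fully abstract for improvement in a language whose contexts have state (Ghica, 2005). Relational models count steps (de Carvalho, 2018; Laird et al., 2013), but they also record runs in which a variable answers inconsistently. Interaction equivalence and interaction improvement count only the steps between an untyped term and its context (Accattoli et al., 2025; Lancelot et al., 2026). In the presence of recursion, equality of Böhm trees is undecidable (Xiao and Sun, 2026).

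Three ideas in the proofs have precedents. Extracting one monomial from a generic context is the method of Ehrhard, Tasson and Pagani (2014), and it resembles the homomorphism counts of Lovász (1967). Valiron and Zdancewic (2014) interpret λ-calculi over finite fields. Separation in a finite model goes back to Statman (1982).

Our results do not cover general recursion. Theorem 5.4 shows that decidability cannot extend to it.

### 1.4. Structure of the Paper

Section 2 fixes the languages. Section 3 builds the model and proves definability modulo $p$. Section 4 introduces normal forms and separates them. Section 5 proves the main results and shows their limits.

**Notation.**

- $R$ is $\mathbb N$, a prime field $\mathbb F_p$, or the polynomial ring $\mathbb Z[X_0,X_1,\dots]$.
- $R^{(S)}$ is the set of finitely supported functions $S\to R$.
- For $\alpha\in R^{(S)}$ and $c\in R^S$, we put $\alpha\cdot c=\sum_s\alpha(s)c(s)$.

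## 2. Languages and Cost Equivalence

### 2.1. Finitary PCF and System T

**Definition 2.1 (FPCF and T).** Types are $A::=o\mid A\to A$. Their *order* is given by $\mathrm{ord}(o)=0$ and $\mathrm{ord}(A\to B)=\max(\mathrm{ord}(A)+1,\mathrm{ord}(B))$.

The terms of **FPCF** are the simply typed λ-terms with numerals $0,1:o$ and a conditional $\mathsf{if}(M,P,Q)$ at type $o$. **System T** has all numerals, and also $\mathsf{succ}(M)$ and $\mathsf{rec}(M,Z,S):A$, where $M:o$, $Z:A$ and $S:o\to A\to A$.

Reduction $\to$ applies one of the following rules in an evaluation context:

$$\begin{gathered}(\lambda x.M)N\to M[N/x],\qquad \mathsf{if}(0,P,Q)\to P,\qquad \mathsf{if}(n{+}1,P,Q)\to Q,\\ \mathsf{succ}(n)\to n{+}1,\qquad \mathsf{rec}(0,Z,S)\to Z,\qquad \mathsf{rec}(n{+}1,Z,S)\to S\,n\,\mathsf{rec}(n,Z,S).\end{gathered}$$

Evaluation contexts are $E::=[\,]\mid E\,N\mid\mathsf{if}(E,P,Q)\mid\mathsf{succ}(E)\mid\mathsf{rec}(E,Z,S)$.

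A *program* is a closed term of type $o$. It reduces to a numeral, its *value* (Tait, 1967), and the number of steps taken is its *time*.

**Convention.** Statements apply to either language unless one is named. We write $\delta M=(\lambda y.M)\,0$ with $y$ fresh, and $M;N=\mathsf{if}(M,N,N)$.

FPCF is the language of Yamada and Abramsky, with the usual syntax and the usual call-by-name reduction in place of theirs.

Let $D_A$ be the set of closed terms of type $A$ modulo equality of values in all contexts. By the context lemma (Milner, 1977), $D_{A\to B}$ is a set of functions $D_A\to D_B$. We call its elements the *definable* functions. For FPCF every function is definable, so $D$ is the full type hierarchy over $\{0,1\}$.

### 2.2. Cost Equivalence and Dynamic Semantics

**Definition 2.2 (Cost equivalence).** Terms $\Gamma\vdash M,N:A$ are *cost equivalent*, written $M\cong N$, if $C[M]$ and $C[N]$ have the same value and the same time for every context $C$ that makes them programs.

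Let $\Omega:o$ be an extra constant with $\Omega\to\Omega$. Allowing it in contexts changes nothing.

**Proposition 2.3 (Partial contexts).** *Let $M\cong N$, and let $C$ be a context that may contain $\Omega$. Then $C[M]$ and $C[N]$ both diverge, or they have the same value and time.*

*Proof.* Let $C_r$ be $C$ with $\Omega$ replaced by $\delta^r0$. The time of $C_r[M]$ is $\alpha+rh$, where $h$ counts the evaluations of replaced occurrences, and neither $\alpha$ nor $h$ depends on $r$. The program $C[M]$ converges iff $h=0$. In that case it has time $\alpha$ and the value of $C_0[M]$. Taking $r=0,1$ shows that $N$ has the same $\alpha$, $h$ and value. ∎

**Definition 2.4 (Dynamic semantics).** A *dynamic semantics* is an assignment $M\mapsto\langle M\rangle$, with an operation $\mathcal H$ on its values, such that:

- (Compositionality) $\langle M\rangle=\langle N\rangle$ implies $\langle C[M]\rangle=\langle C[N]\rangle$;
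- (DCP) $P\to Q$ implies $\mathcal H\langle P\rangle=\langle Q\rangle\neq\langle P\rangle$, for programs $P,Q$;
- (Values) distinct numerals have distinct meanings, and $\mathcal H$ fixes these.

**Remark.** Yamada and Abramsky state the DCP as an equivalence. Read literally, its converse forces a model to separate a reduct from every other program. We shall prove the converse up to equality of senses.

**Proposition 2.5 (Lower bound on senses).** *In any dynamic semantics, $\langle M\rangle=\langle N\rangle$ implies $M\cong N$.*

*Proof.* The time of a program $P$ is the number of applications of $\mathcal H$ needed to take $\langle P\rangle$ to a fixed point. That fixed point determines its value. Apply this to $C[M]$ and $C[N]$. ∎

## 3. The Dialectica Model

### 3.1. Witnesses, Counters and Costs

**Definition 3.1 (Points and morphisms).** To each type $A$ we assign sets $W_A$ and $C_A$. The elements of $V_A=D_A\times W_A$ are *witnesses*, and those of $C_A$ are *counters*. The sets $W_o$ and $C_o$ are singletons, and

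$$C_{A\to B}=V_A\times C_B,\qquad W_{A\to B}=V_A\to\Big(W_B\times\big(C_B\to R^{(C_A)}\big)\Big).$$

For a typing context, we take products of the sets $D$ and $W$, and the disjoint union of the sets $C$.

A *point* of $A$ is a triple $(d,w,c)\in D_A\times W_A\times R^{C_A}$. We call $c$ its *cost*. A *morphism* $A\to B$ is a function on points of the form

$$(d,w,c)\longmapsto\big(f^D(d),\ f^W(d,w),\ \pi\mapsto f^0(d,w,\pi)+f^1(d,w,\pi)\cdot c\big).$$

Here $f^D$ is definable, and $f^W$, $f^0$, $f^1$ are arbitrary functions with values in $W_B$, $R$, $R^{(C_A)}$ respectively.

Thus a point of $o$ is a pair of a value and a cost, and a point of a typing context is an environment. We write $r+(d,w,c)$ for the point $(d,w,\pi\mapsto r+c(\pi))$.

**Lemma 3.2 (Cartesian closure).** *Morphisms include the projections and are closed under composition and pairing. There is an application morphism such that every $f:\Gamma\times A\to B$ has a unique currying.*

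*Proof.* Affine maps compose, which gives the first claim. Write $w(e,u)=(w_1,w_2)$ and define

$$(d,w,c)\,(e,u,k)=\big(d\,e,\ w_1,\ \pi\mapsto c(e,u,\pi)+w_2(\pi)\cdot k\big).$$

Given $f$, split $f^1$ into $f^1_\Gamma$ and $f^1_A$ along $C_\Gamma\sqcup C_A$. The currying has the curried $f^D$ as its first component. Its second component consists of $f^W$ and $f^1_A$, and its cost is $f^0+f^1_\Gamma\cdot c_\Gamma$.

For uniqueness, note that a point is determined by its applications: take $k$ to be zero, and then an indicator function. ∎

We shall use the uncurried form. For $A=A_1\to\dots\to A_n\to o$ we have, up to canonical bijection,

$$C_A=V_{A_1}\times\dots\times V_{A_n},\qquad W_A=C_A\to R^{(C_{A_1}\sqcup\dots\sqcup C_{A_n})}.$$

Applying $(d,w,c)$ to points $(v_i,c_i)$, where $v_i=(e_i,u_i)$, gives the value $d\,e_1\cdots e_n$ and the cost

$$c(\vec v)+\sum_{i}\sum_{\pi\in C_{A_i}}w(\vec v)(i,\pi)\,c_i(\pi).\tag{2}$$

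This is a game with one round. Opponent announces how the arguments behave, and Player replies with her own cost and a multiset of calls.

### 3.2. Interpretation

**Definition 3.3 (Interpretation).** The morphism $[\![M]\!]_R:\Gamma\to A$ is given, in an environment $\rho$, by

$$[\![x]\!]\rho=\rho(x),\qquad[\![n]\!]\rho=(n,0),\qquad[\![MN]\!]\rho=[\![M]\!]\rho\ [\![N]\!]\rho,$$
$$[\![\lambda x.M]\!]\rho\ a=1+[\![M]\!](\rho,x\mapsto a).$$

If $[\![M]\!]\rho=(n,s)$, then:

- $[\![\mathsf{if}(M,P,Q)]\!]\rho$ is $(1+s)+[\![P]\!]\rho$ when $n=0$, and $(1+s)+[\![Q]\!]\rho$ otherwise;
- $[\![\mathsf{succ}(M)]\!]\rho=(n+1,1+s)$;
- $[\![\mathsf{rec}(M,Z,S)]\!]\rho=(1+s)+a_n$, where $a_0=[\![Z]\!]\rho$ and $a_{k+1}=[\![S]\!]\rho\ (k,0)\ (1+a_k)$.

The last three clauses define morphisms. For fixed $n$ they are composites of morphisms, $n$ depends only on the $D$-components, and their $D$-component is the ordinary meaning of the term.

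**Lemma 3.4 (Adequacy).** *If $M\to N$, then $[\![M]\!]_R=1+[\![N]\!]_R$. Hence a program with value $n$ and time $t$ denotes $(n,t\cdot1_R)$.*

*Proof.* The substitution lemma holds by induction on terms. With it, the equation for each rule is immediate. Evaluation contexts preserve the equation, because $(1+a)\,b=1+(a\,b)$, and because adding $1$ to $s$ adds $1$ to each of the last three clauses. ∎

### 3.3. Definability Modulo a Prime

In this subsection $R=\mathbb F_p$. For a tuple $\vec b$ of points $b_l=(d_l,w_l,c_l)$, write $\pi(\vec b)$ for the counter $((d_l,w_l))_l$, and $c_{\vec b}$ for the function $(l,\pi)\mapsto c_l(\pi)$.

**Definition 3.5 (Testable points).** We use induction on the order of $A=A_1\to\dots\to A_n\to o$.

A *test* is a pair $(i,\vec b)$, where $\vec b$ is a tuple of testable points of the argument types of $A_i$. For $K\in\mathbb N$, its *$K$-outcome* on $\vec v\in C_A$, where $v_i=(e_i,u_i)$, is

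$$\big(\min(e_i\,\vec d,K),\ \ u_i(\pi(\vec b))\cdot c_{\vec b}\big).$$

A point $(d,w,c)$ of $A$ is *testable* if:

- for some $K$, both $w(\vec v)$ and $c(\vec v)$ depend only on the $K$-outcomes of finitely many fixed tests;
- every element of the support of any $w(\vec v)$ is $(i,\pi(\vec b))$ for some test $(i,\vec b)$.

**Lemma 3.6 (Definability).** *For every testable point $(d,w,c)$ of $A$ there is a term $y:o\vdash G:A$ that denotes $(d,w,s\,c)$ whenever $y$ has cost $s$. In particular, the closed term $G[\delta0/y]$ denotes $(d,w,c)$.*

*Proof.* The term $\delta^{p-1}M$ denotes $-1+[\![M]\!]$. So we can cancel the unit cost of an abstraction or a conditional, and in this proof both are taken to be free of cost. Then $M;N$ has the value of $N$ and the sum of the two costs. For $1\le r\le p$, the sequence of $r$ copies of a ground term $M$ has the value of $M$ and $r$ times its cost. With $p$ copies we obtain a term $M^\circ$ with the value of $M$ and cost $0$.

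We argue by induction on the order of $A$. Take variables $y:o$ and $x_i:A_i$, and write $(v_i,c_i)$ for the point assigned to $x_i$.

Call a function of the environment *payable* if it is the cost of a ground term in these variables. The payable functions form an $\mathbb F_p$-vector space containing $1$ and $s$. Call a function $\mu(\vec v)$ a *multiplier* if $\mu\gamma$ is payable whenever $\gamma$ is. The multipliers form an $\mathbb F_p$-algebra.

Let $(i,\vec b)$ be a test, and let $G_l$ be the terms given for the $b_l$ by the induction hypothesis. If $N$ is a ground term with cost $\gamma$, then by (2) the term

$$T_N=x_i\,G_1[N/y]\cdots G_m[N/y]$$

has value $e_i\,\vec d$ and cost

$$c_i(\pi(\vec b))+\gamma\,\big(u_i(\pi(\vec b))\cdot c_{\vec b}\big).$$

Taking $N=0$ shows that $c_i(\pi(\vec b))$ is payable. Subtracting it shows that $u_i(\pi(\vec b))\cdot c_{\vec b}$ is a multiplier.

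For a numeral $n$, let $Q_n:o\to o$ be a closed term that returns $0$ exactly on $n$. The term $\mathsf{if}((Q_nT_0)^\circ,N,0)$ has cost $\gamma$ if $e_i\,\vec d=n$, and cost $0$ otherwise. So the indicator of $e_i\,\vec d=n$ is a multiplier.

The outcomes of the finitely many fixed tests are therefore coded by finitely many $\mathbb F_p$-valued multipliers. Every function $\mathbb F_p^k\to\mathbb F_p$ is a polynomial, so every function of these outcomes is a multiplier. This applies to $c(\vec v)$ and to each $w(\vec v)(i,\pi)$.

There are finitely many outcomes, so only finitely many pairs $(i,\pi)$ occur in the supports. Hence

$$s\,c(\vec v)+\sum_{i,\pi}w(\vec v)(i,\pi)\,c_i(\pi)$$

is the cost of some term $N$. Let $Q$ be a closed term representing $d$. By (2), $G=\lambda\vec x.\,N;(Q\,\vec x)^\circ$ is as required. ∎

**Corollary 3.7 (Full completeness).** *For FPCF, the model over $\mathbb F_p$ is finite at each type, and every point is denoted by a closed term.*

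*Proof.* Finiteness follows by induction on types. By induction on order, all points of the argument types of the $A_i$ are testable. There are then finitely many tests, and their $2$-outcomes determine $\vec v$. So every point of $A$ is testable. ∎

## 4. Normal Forms of Senses

### 4.1. Calls and Monomials

From now on each free variable carries a *label* in $D_A$, where $A$ is its type. There is an infinite supply of variables for each label. An environment respects labels, so it assigns a pair $(w_x,c_x)$ to each variable $x$. The labels determine the ordinary meaning $|M|\in D_A$ of a term $M:A$.

A *label tuple* for $B=B_1\to\dots\to B_m\to o$ is an element $\mathbf e$ of $D_{B_1}\times\dots\times D_{B_m}$. We write $\vec z_{\mathbf e}$ for a tuple of distinct variables with these labels.

**Definition 4.1 (Expressions).** *Calls*, *shapes*, *monomials* and *sums* are the well-founded trees, with finitely many free variables, generated as follows.

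- A **call** is $x(s_1,\dots,s_n)$, where $x:A_1\to\dots\to A_n\to o$ and $s_i$ is a shape of type $A_i$.
- A **shape** of type $B$ is $(d,(\vec z_{\mathbf e}.\Psi_{\mathbf e})_{\mathbf e})$, where $d\in D_B$ and $\mathbf e$ ranges over the label tuples for $B$. Each $\Psi_{\mathbf e}$ is a sum whose heads are calls of the bound variables $\vec z_{\mathbf e}$.
- A **monomial** is $\int_{\vec z^{\,1}:\kappa_1.i_1}\cdots\int_{\vec z^{\,r}:\kappa_r.i_r}h$, with $r\ge0$. Each $\kappa_j$ is a call. Each $\vec z^{\,j}$ is a tuple $\vec z_{\mathbf e^j}$ for the $i_j$-th argument type of $\kappa_j$, and it is bound to the right of $\kappa_j$. The *head* $h$ is $1$, or a call of a variable not bound by these binders.
- A **sum** is a multiset of monomials.

A monomial stands for a step, or a call, made inside nested arguments of other calls.

The meaning of an expression in an environment is defined as follows. A call has the counter $[\![\kappa]\!]=([\![s_1]\!],\dots,[\![s_n]\!])$. A monomial denotes

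$$\sum_{\vec w^{\,1},\dots,\vec w^{\,r}}\ \prod_{j=1}^r w_{x_j}([\![\kappa_j]\!])\big(i_j,(\mathbf e^j,\vec w^{\,j})\big)\ \cdot\ \bar h.\tag{3}$$

Here $x_j$ is the variable of $\kappa_j$, and $\vec w^{\,j}$ is assigned to $\vec z^{\,j}$. The factor $\bar h$ is $1$ if $h=1$, and it is $c_x([\![h]\!])$ if $h$ is a call of $x$.

A sum denotes the sum of its monomials. This is an affine form in the costs $c_x$, whose coefficients depend only on the $w_x$. A shape denotes the witness $(d,u)$, where $u(\mathbf e,\vec w)(l,\pi)$ is the coefficient of $c_{z_l}(\pi)$ in $\Psi_{\mathbf e}$ when $\vec w$ is assigned to $\vec z_{\mathbf e}$.

For FPCF all our expressions will be finite. For T we require two conditions of every sum:

- (F1) for each finite set of labels, only finitely many of its monomials have all their binder labels in that set;
- (F2) in each environment, only finitely many terms in the expansions (3) of its monomials have all $r$ weights nonzero.

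**Definition 4.2 (Isomorphism).** We define $X\sim X'$ by recursion, up to renaming of bound variables.

- Calls are isomorphic if they have the same variable and isomorphic shapes.
- Shapes are isomorphic if they have the same $d$, and isomorphic sums for each $\mathbf e$.
- Sums are isomorphic if a bijection matches their monomials with isomorphic ones.
- Monomials are isomorphic if there is a bijection between their binders that preserves the $i_j$ and the labels, with the following property. After matched bound tuples are identified, matched calls are isomorphic, and the heads are isomorphic calls or are both $1$.

This is an equivalence relation. The sum (3) does not depend on the order of the binders. So, by induction, isomorphic expressions have the same meaning over every $R$. Reordering binders is what explains (1).

### 4.2. Normalization

**Definition 4.3 (Normal forms).** For a term $M:o$, the sum $\Phi(M)$ is defined inductively by the following clauses, where $+$ is union of multisets.

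1. $\Phi(n)$ is empty.
2. $\Phi((\lambda x.M)N\vec N)=1+\Phi(M[N/x]\vec N)$.
3. $\Phi(\mathsf{if}(M,P,Q))=1+\Phi(M)+\Phi(U)$, where $U=P$ if $|M|=0$, and $U=Q$ otherwise.
4. $\Phi(\mathsf{succ}(M))=1+\Phi(M)$.
5. $\Phi(\mathsf{rec}(M,Z,S)\vec N)=1+\Phi(M)+\Phi(U\vec N)$, where $U=Z$ if $|M|=0$, and $U=S\,n\,\mathsf{rec}(n,Z,S)$ if $|M|=n+1$.
6. For $xN_1\cdots N_n$, take fresh $\vec z_{\mathbf e}$ and split $\Phi(N_i\vec z_{\mathbf e})=\Psi^{\rm in}_{i,\mathbf e}+\Psi^{\rm out}_{i,\mathbf e}$. The first part consists of the monomials whose head is a call of a variable in $\vec z_{\mathbf e}$. Put $s_i=(|N_i|,(\vec z_{\mathbf e}.\Psi^{\rm in}_{i,\mathbf e})_{\mathbf e})$ and $\kappa=x(s_1,\dots,s_n)$. Then
$$\Phi(xN_1\cdots N_n)=\kappa+\sum_{i,\mathbf e}\ \sum_{m\in\Psi^{\rm out}_{i,\mathbf e}}\ \int_{\vec z_{\mathbf e}:\kappa.i}m.$$

**Theorem 4.4 (Normalization).** *For every $M:o$, the sum $\Phi(M)$ is defined and satisfies (F1) and (F2). Over every $R$ and in every environment, $[\![M]\!]=(|M|,[\![\Phi(M)]\!])$. For FPCF, $\Phi(M)$ is finite and computable.*

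*Proof.* We use Tait's method. Call a ground term *good* if $\Phi$ is defined on it. Call a term of function type *good* if it maps good terms to good terms. Variables are good, by clause 6 and induction on types.

Every substitution instance of a term by good terms is good, by induction on the term. Abstractions use clause 2. For the recursor, use clause 5 and an inner induction on $|M|$. So $\Phi$ is total.

The remaining claims are proved by induction on the definition of $\Phi(M)$. For clauses 1 to 5 they follow from Definition 3.3.

Consider clause 6, and let $[\![N_i]\!]=(|N_i|,u_i,c_i)$. By (2), the cost of $N_i\vec z_{\mathbf e}$ is $c_i(\mathbf e,\vec w)$ plus a linear form in the costs of $\vec z_{\mathbf e}$, with coefficients $u_i(\mathbf e,\vec w)$. By the induction hypothesis this cost is also $[\![\Psi^{\rm in}_{i,\mathbf e}]\!]+[\![\Psi^{\rm out}_{i,\mathbf e}]\!]$. Comparing the two gives

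$$[\![s_i]\!]=(|N_i|,u_i),\qquad c_i(\mathbf e,\vec w)=[\![\Psi^{\rm out}_{i,\mathbf e}]\!].$$

Now (2), applied to $x$, is the required equation. Condition (F1) is inherited, because a finite set of labels allows only finitely many $\mathbf e$. Condition (F2) is inherited, because $w_x([\![\kappa]\!])$ has finite support.

For FPCF the recursion is effective, finitely branching and well-founded, so it terminates. ∎

### 4.3. Generic Points

We now construct environments that tell non-isomorphic expressions apart. Fix a finite set $E$ of labels and a number $K\ge1$. An *$E$-tuple* is a label tuple with all its entries in $E$. Indices $k$ range over $1,\dots,K$.

A *fingerprint* for a type $B$ is a family of elements of $\mathbb N\times R$, indexed by the pairs $(\mathbf e,k)$ with $\mathbf e$ an $E$-tuple for $B$.

*Names* have types and labels. There are three kinds:

- the labelled variables;
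- for each $B$, $E$-tuple $\mathbf e$ for $B$, and $k$, a tuple $t(B,\mathbf e,k)$ of new *test names*, labelled $\mathbf e$;
- for each *weight key* $(\nu,\varphi,i,\mathbf e,k)$, a tuple of new *child names*, labelled $\mathbf e$.

In a weight key, $\nu$ is a name of some type $A_1\to\dots\to A_n\to o$, $\varphi$ is a tuple of fingerprints for $A_1,\dots,A_n$, and $\mathbf e$ is an $E$-tuple for $A_i$. The pair $(\nu,\varphi)$ is a *call key*. Test and child names have the *index* $k$. An *oracle* is a function $\xi$ from keys of both kinds to $R$.

**Definition 4.5 (Generic points).** Given an oracle $\xi$, we define a point $a_\nu=(d_\nu,w_\nu,c_\nu)$ for each name $\nu$, by induction on the order of its type. The component $d_\nu$ is the label of $\nu$.

The fingerprint of a witness $(d,u)\in V_B$ is

$$\Big(\min(d\,\mathbf e,K),\ \ u(\pi(a_t))\cdot c_{a_t}\Big)_{\mathbf e,k},\qquad t=t(B,\mathbf e,k),$$

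where $a_t$ is the tuple of points of the names in $t$.

If $\varphi$ is the tuple of fingerprints of $\vec v$, put $c_\nu(\vec v)=\xi(\nu,\varphi)$. Let $w_\nu(\vec v)$ be the sum, over all $i,\mathbf e,k$, of a mass $\xi(\nu,\varphi,i,\mathbf e,k)$ placed at $(i,\pi(\vec a))$, where $\vec a$ is the tuple of points of the children of that key.

Only names of lower order are used in defining $a_\nu$. By the same induction, **over $\mathbb F_p$ every $a_\nu$ is testable**.

Let $\theta$ map variables to names of the same type and label. It defines the environment $x\mapsto a_{\theta x}$. In this environment, write $[X]_\theta$ for the value of a sum or monomial $X$, for the fingerprint of a shape $X$, and for the call key of a call $X$. Unfolding the definitions gives:

- $[x(s_1,\dots,s_n)]_\theta=(\theta x,([s_1]_\theta,\dots,[s_n]_\theta))$.
- For a shape, $[(d,(\vec z_{\mathbf e}.\Psi_{\mathbf e}))]_\theta=\big(\min(d\,\mathbf e,K),\ [\Psi_{\mathbf e}]_{\theta,\ \vec z_{\mathbf e}\mapsto t(B,\mathbf e,k)}\big)_{\mathbf e,k}$.
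- The head $1$ has value $1$, and a head $\kappa$ has value $\xi([\kappa]_\theta)$.
- A binder whose label tuple is not an $E$-tuple gives $0$. Otherwise, with $q_k=([\kappa]_\theta,i,\mathbf e,k)$,
$$\Big[\int_{\vec z_{\mathbf e}:\kappa.i}m\Big]_\theta=\sum_{k=1}^K\xi(q_k)\,[m]_{\theta,\ \vec z_{\mathbf e}\mapsto\text{children of }q_k}.\tag{4}$$

By (F1) and well-foundedness, this is a finite computation.

For the next lemma take $R=\mathbb Z[X_0,X_1,\dots]$. The set of keys is countable. For each $(E,K)$, we choose an oracle that sends distinct keys to distinct indeterminates.

**Lemma 4.6 (Separation).** *Let $X\not\sim X'$ be two calls, two shapes of the same type, or two sums. Let $\Xi$ be a finite set containing their free variables. For all sufficiently large $E$ and $K$, we have $[X]_\theta\ne[X']_\theta$ for every injective $\theta$ defined on $\Xi$.*

*Proof.* We use induction on the larger of the ranks of the two trees.

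*Calls.* If the variables differ, so do their names. Otherwise some pair of corresponding shapes is not isomorphic, and the induction hypothesis applies.

*Shapes.* Suppose first that the first components differ. Then they differ at some $\mathbf e$. Put the entries of $\mathbf e$ in $E$, and take $K$ above both values.

Otherwise $\Psi_{\mathbf e}\not\sim\Psi'_{\mathbf e}$ for some $\mathbf e$. Put its entries in $E$. If $K>|\Xi|$, some index $k$ is not used by any name in $\theta(\Xi)$. Extending $\theta$ by $\vec z_{\mathbf e}\mapsto t(B,\mathbf e,k)$ keeps it injective. By the induction hypothesis for $\Psi_{\mathbf e}$ and $\Psi'_{\mathbf e}$, the fingerprints differ at $(\mathbf e,k)$.

*Sums.* By (F1), each isomorphism class of monomials has finite multiplicity in $X$ and in $X'$. Choose a monomial $m$ whose class has different multiplicities $a$ and $a'$. Suppose that it has $r$ binders. Put their labels in $E$, and take $K\ge|\Xi|+r$.

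Choose distinct indices $k_1,\dots,k_r$ not used in $\theta(\Xi)$. Making these choices in (4) extends $\theta$ to an injective map $\theta^+$ on $\Xi$ and the variables bound by the binders of $m$. The choices contribute a product $\mu$ of indeterminates. It has one factor for each of $r$ distinct weight keys, and one for the call key of the head if the head is not $1$. All coefficients are nonnegative, so $\mu$ has a coefficient $b\ge1$ in $[m]_\theta$.

Suppose that a monomial $m'$ of $X$ or $X'$ also contributes $\mu$, for some choices of indices. Since $\xi$ is injective, $m'$ has $r$ binders, and a bijection matches them with those of $m$ so that matched binders have the same weight key. The heads have the same call key, or are both $1$.

Matched binders thus have the same $i$, the same labels and the same children. Rename the bound variables of $m'$ along the bijection. The assignment reached for $m'$ is then also $\theta^+$. Matched calls, including the heads, have equal keys under $\theta^+$.

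By (F1), only finitely many monomials of $X$ and $X'$ have the binder labels of $m$, and each admits finitely many bijections. So the pairs of calls that can arise here lie in a finite set, which does not depend on $E$, $K$ or $\theta$. These calls have smaller rank. By the induction hypothesis, for large $E$ and $K$, those pairs with equal keys are isomorphic. Hence $m'\sim m$.

Conversely, $m'\sim m$ implies $[m']_\theta=[m]_\theta$. So the coefficients of $\mu$ in $[X]_\theta$ and $[X']_\theta$ are $ab$ and $a'b$, which differ. ∎

**Corollary 4.7 (Separation modulo a prime).** *Two non-isomorphic sums have different values over some $\mathbb F_p$, in an environment of testable points.*

*Proof.* Apply Lemma 4.6, with $\theta$ the identity. The two computations are finite. Let $S$ be the finite set of polynomials that occur in them as fingerprint entries or as final values.

Choose an integer point at which the elements of $S$ take distinct values. Choose a prime $p$ that divides none of the differences of these values. We obtain a ring homomorphism $h:\mathbb Z[X_0,X_1,\dots]\to\mathbb F_p$ that is injective on $S$.

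Applied to fingerprint entries, $h$ maps names and keys over the polynomial ring to names and keys over $\mathbb F_p$. It is injective on those that occur in the computations. For these keys define $\xi_p(h(q))=h(\xi(q))$, and let $\xi_p$ be $0$ elsewhere.

By induction along the computations, each result for $\xi_p$ is the image under $h$ of the corresponding result for $\xi$. So the final values differ. The generic points over $\mathbb F_p$ are testable. ∎

## 5. Full Abstraction for Senses

### 5.1. The Main Results

**Theorem 5.1 (Full abstraction).** *Let $\Gamma\vdash M,N:A$, and let $\vec x$ be fresh variables for the arguments of $A$. The following are equivalent:*

1. *$M\cong N$;*
2. *$[\![M]\!]_{\mathbb N}=[\![N]\!]_{\mathbb N}$;*
3. *$[\![M]\!]_{\mathbb F_p}=[\![N]\!]_{\mathbb F_p}$ for every prime $p$;*
4. *for every labelling of $\Gamma$ and $\vec x$, we have $|M\vec x|=|N\vec x|$ and $\Phi(M\vec x)\sim\Phi(N\vec x)$.*

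*Proof.* Statement 4 implies 2 and 3. This follows from Theorem 4.4, because isomorphic sums have the same meaning and points are determined by their applications.

Each of 2 and 3 implies 1, by compositionality and Lemma 3.4. For 3, note that two natural numbers congruent modulo every prime are equal.

Suppose that 4 fails for some labelling. Let $\vec y$ list the variables of $\Gamma$ and $\vec x$. We use contexts of the form

$$C=(\lambda\vec y.\,[\,]\,\vec x)\,\vec P.$$

If $|M\vec x|\neq|N\vec x|$, let $\vec P$ be closed terms representing the labels. Then $C[M]$ and $C[N]$ have different values.

Otherwise the normal forms are not isomorphic. Corollary 4.7 gives a prime $p$ and an environment of testable points in which they differ. By Lemma 3.6 these points are denoted by closed terms $\vec P$. By Theorem 4.4 and Lemma 3.4, the time of $C[M]$ is congruent modulo $p$ to the length of $\vec y$ plus the value of $\Phi(M\vec x)$, and likewise for $N$. So the two times differ. In both cases 1 fails. ∎

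Define the *hiding operation* on morphisms over $\mathbb N$ by $\mathcal H(1+f)=f$, and by $\mathcal H(g)=g$ if $g$ is not of the form $1+f$.

**Corollary 5.2 (Canonical dynamic semantics).** *Write $[\![\_]\!]$ for $[\![\_]\!]_{\mathbb N}$.*

1. *For all terms, $M\to N$ implies $\mathcal H[\![M]\!]=[\![N]\!]\ne[\![M]\!]$.*
2. *For programs, $\mathcal H[\![P]\!]=[\![Q]\!]\ne[\![P]\!]$ iff $P\to P'$ for some $P'\cong Q$.*
3. *$([\![\_]\!],\mathcal H)$ is a dynamic semantics, and it makes every identification made by any dynamic semantics.*

*Proof.* Part 1 is Lemma 3.4. For part 2, $\mathcal H$ moves $[\![P]\!]$ exactly when $P$ is not a numeral. In that case $\mathcal H[\![P]\!]$ is the meaning of the reduct of $P$, and Theorem 5.1 applies. Part 3 follows from part 1, Proposition 2.5 and Theorem 5.1. ∎

**Corollary 5.3 (Decidability).** *Cost equivalence of FPCF terms is decidable at all types. This remains true if contexts may contain $\Omega$.*

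*Proof.* There are finitely many labellings in Theorem 5.1(4). The normal forms are finite and computable, and isomorphism of finite expressions is decidable. The second claim is Proposition 2.3. ∎

**Remark.** No elementary algorithm exists. A program $P$ has value $0$ iff $\mathsf{if}(P,0,1)\cong\mathsf{if}(P,0,0)$, and evaluation is non-elementary (Mairson, 1992).

### 5.2. The Limits of Decidability

We use two published results.

- It is undecidable whether an integer polynomial has a zero in the natural numbers (Matiyasevich, 1970).
- It is undecidable whether a closed term $L:A\to o$ of FPCF with $\Omega$ converges on some closed argument. This is how Loader (2001) proves observational equivalence undecidable.

**Theorem 5.4 (Sharpness).** *The following relations are undecidable:*

1. *improvement between FPCF terms: in every context, $C[M]$ has the value of $C[N]$ and at most its time;*
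2. *observational equivalence of FPCF terms in contexts that may contain $\Omega$;*
3. *cost equivalence of terms of FPCF with $\Omega$.*

*Proof.* (1) Given an integer polynomial $P(n_1,\dots,n_k)$, write $P^2-1=q'-q$, where $q$ and $q'$ are sums of products of variables. Then $P$ has no zero iff $q\le q'$ on $\mathbb N^k$.

Take variables $f_1,\dots,f_k:o\to o$. For a product $m$, define a term $m[N]$ by $1[N]=N$ and $(n_im)[N]=f_i(m[N]);0$. Suppose that $N$ has value $0$, and let $n_i$ be the coefficient with which $f_i$ calls an argument of value $0$. Then the cost of $m[N]$ is an affine function of the cost of $N$, with slope $m(\vec n)$.

Let $M$ abstract $\vec f$ and evaluate in sequence $m[\delta0]$ for each summand $m$ of $q$, then $m[0]$ for each summand of $q'$, and finally $0$. Let $M'$ be the same term with the delays placed in the summands of $q'$ instead.

Over $\mathbb N$ these terms have the same witness, and the cost of $M'$ exceeds that of $M$ by $q'(\vec n)-q(\vec n)$. Morphisms over $\mathbb N$ are monotone in costs. So $q\le q'$ implies that $M$ improves $M'$. Conversely, every $\vec n$ is realized by taking $f_i=\lambda y.\,y;\dots;y;0$ with $n_i$ copies of $y$.

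(2) Let $L_z$ be $L$ with $\Omega$ replaced by a variable $z$. Compare the FPCF terms

$$\lambda z\,x.\ L_z\,x;0\qquad\text{and}\qquad\lambda z\,x.\ L_z\,x;z;0.$$

They agree when the argument for $z$ converges. When it diverges, the second term diverges, and the first converges iff $L\,x$ does. By the context lemma, they are observationally equivalent iff $L$ diverges on every argument.

(3) Suppose that $L$ diverges on every argument. In any context, the runs with $L$ and with $\lambda x.\Omega$ agree until the inserted term reaches evaluation position, and then both diverge. So these two terms are cost equivalent. If $L$ converges on some argument, they are not. ∎

Thus, for the same FPCF terms in the same partial contexts, equality of senses is decidable while equality of denotations is not.

## 6. Conclusion and Future Work

For the two total languages studied here, the dynamic correspondence property has a canonical solution. The sense of a program is its denotation, together with its Dialectica witness and its cost. Equivalently, it is its values together with its normal forms up to isomorphism. This answers the question of how accurately a dynamic semantics can measure running time: exactly, and in the finitary case effectively.

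Several questions remain. For System T, our model is built over the definable functionals, so only its intensional layer is syntax-independent. We expect that the continuous functionals can replace them, but we have not proved this. For PCF with general recursion, decidability is impossible, yet an explicit fully abstract model of costs may still exist. Finally, it would be interesting to treat call-by-value evaluation, linear head reduction and space by the same method.

## References

Accattoli, B., Lancelot, A., Manzonetto, G. and Vanoni, G. (2025). Interaction equivalence. *POPL 2025*. arXiv:2409.18709.

de Carvalho, D. (2018). Execution time of λ-terms via denotational semantics and intersection types. *Mathematical Structures in Computer Science* 28(7).

Diller, J. and Nahm, W. (1974). Eine Variante zur Dialectica-Interpretation der Heyting-Arithmetik endlicher Typen. *Archiv für mathematische Logik und Grundlagenforschung* 16.

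Ehrhard, T., Tasson, C. and Pagani, M. (2014). Probabilistic coherence spaces are fully abstract for probabilistic PCF. *POPL 2014*.

Ghica, D. R. (2005). Slot games: a quantitative model of computation. *POPL 2005*.

Girard, J.-Y., Lafont, Y. and Taylor, P. (1989). *Proofs and Types*. Cambridge University Press.

Gödel, K. (1958). Über eine bisher noch nicht benützte Erweiterung des finiten Standpunktes. *Dialectica* 12.

Hyland, J. M. E. (2002). Proof theory in the abstract. *Annals of Pure and Applied Logic* 114.

Laird, J., Manzonetto, G., McCusker, G. and Pagani, M. (2013). Weighted relational models of typed lambda-calculi. *LICS 2013*.

Lancelot, A., Manzonetto, G., McCusker, G. and Vanoni, G. (2026). Interaction improvement. arXiv:2601.01638.

Loader, R. (2001). Finitary PCF is not decidable. *Theoretical Computer Science* 266.

Lovász, L. (1967). Operations with structures. *Acta Mathematica Academiae Scientiarum Hungaricae* 18.

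Mairson, H. G. (1992). A simple proof of a theorem of Statman. *Theoretical Computer Science* 103.

Matiyasevich, Yu. V. (1970). Enumerable sets are Diophantine. *Doklady Akademii Nauk SSSR* 191.

Milner, R. (1977). Fully abstract models of typed λ-calculi. *Theoretical Computer Science* 4.

de Paiva, V. (1989). The Dialectica categories. *Contemporary Mathematics* 92.

Pédrot, P.-M. (2014). A functional functional interpretation. *CSL-LICS 2014*.

Sands, D. (1998). Improvement theory and its applications. In *Higher Order Operational Techniques in Semantics*. Cambridge University Press.

Statman, R. (1982). Completeness, invariance and λ-definability. *Journal of Symbolic Logic* 47.

Tait, W. W. (1967). Intensional interpretations of functionals of finite type I. *Journal of Symbolic Logic* 32.

Valiron, B. and Zdancewic, S. (2014). Finite vector spaces as model of simply-typed lambda-calculi. arXiv:1406.1310.

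Xiao, M. and Sun, Y. (2026). Tree equivalence of higher-order recursion schemes is undecidable. arXiv:2610.39678.

Yamada, N. and Abramsky, S. (2016). Dynamic game semantics. arXiv:1601.04147.
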